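\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lmm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\newtheorem{CEx}[Th]{Counter-example}
\newtheorem{Q}[Th]{Question}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bdg}{\mathcal{X}}
\newcommand{\hbdg}{\hat{\mathcal{X}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Is}{\mathrm{Isom}}
\newcommand{\dist}{\mathrm{dist}}
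\newcommand{\id}{\mathrm{id}}

\title{Local-to-Global rigidity of $p$-adic buildings\\ and their lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{Local-to-Global rigid} if it covers every graph that looks like it up to some fixed radius. We prove that the Bruhat-Tits building of a simple $p$-adic group has this property exactly when its dimension is not two. Outside dimension two, rigidity passes to every cocompact graph quasi-isometric to the building whose isometry group is unimodular and has no non-trivial compact normal subgroup, hence to all Cayley graphs of torsion-free lattices. This extends a theorem of Escalier from $SL_n$ to all types. In dimension two, such a graph is rigid only when its isometry group is discrete. In particular $SL_3(\bQ_2)$ contains a torsion-free lattice that is not rigid, which answers a question of Escalier.
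\end{abstract}

\tableofcontents

\section{Introduction}

How much of an infinite graph can be recovered from its balls of a given radius? Quotients by sufficiently sparse groups of isometries have the same balls as the graph itself, so the most one can hope for is to recover it up to covering. This paper determines when that happens for $p$-adic buildings and for a large class of graphs quasi-isometric to them.

Our graphs are simple, locally finite and, unless otherwise stated, connected. The ball $B_X(x,R)$ is viewed as an induced subgraph pointed at $x$. The group $\Is(X)$ carries the topology of pointwise convergence. A subgroup of it is \emph{cocompact} if it has finitely many orbits of vertices, and $X$ is \emph{cocompact} if $\Is(X)$ is.

\begin{Def}
An \textbf{$R$-chart} at a vertex $y$ of $Y$ is an isomorphism of pointed graphs from $B_Y(y,R)$ onto a ball $B_X(x,R)$. The graph $Y$ is \textbf{$R$-locally $X$} if it has an $R$-chart at every vertex. The graph $X$ is \textbf{LG-rigid} if, for some $R$, it covers every graph that is $R$-locally $X$.
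\end{Def}

One calls $X$ \emph{SLG-rigid} if moreover, given $r$, the radius $R$ can be chosen so that the inverse of any $R$-chart agrees with a covering on the concentric ball of radius $r$. For cocompact graphs the two notions coincide \cite[Proposition 3.8]{ST19}. A finitely generated group is LG-rigid, or SLG-rigid, when all its Cayley graphs are.

LG-rigidity goes back to Benjamini \cite{Ben} and Georgakopoulos \cite{Geo}. De la Salle and Tessera found the following sources of examples.

\begin{Th}[de la Salle, Tessera {\cite[Theorems C and E]{ST19}}]\label{Th:ST}
A cocompact graph is LG-rigid if it is quasi-isometric to a tree, or if it is large scale simply connected and its isometry group is discrete.
\end{Th}

Bruhat-Tits buildings of dimension at least two satisfy neither condition. Let $\bD$ be a non-Archimedean local skew field. By \cite{ST16}, the building of $PSL_n(\bD)$ is LG-rigid if $n\geq4$ and $\bD$ has characteristic zero, and is not if $n\geq 3$ and $\bD$ has positive characteristic. Escalier carried the positive result over to other graphs.

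\begin{Th}[Escalier {\cite[Theorems 1.17 and 1.18]{Esc}}]\label{Th:Esc}
Let $\bdg$ be the building of $PSL_n(\bD)$, with $n\neq3$ and $\bD$ of characteristic zero. Let $X$ be a vertex-transitive graph admitting an injective homomorphism $\Is(X)\to\Is(\bdg)$ with image of finite index, and an equivariant injective quasi-isometry $X\to\bdg$. Then $X$ is SLG-rigid. Consequently, so is every torsion-free lattice of $SL_n(\bD)$.
\end{Th}

To our knowledge these are the strongest earlier results. They leave aside $n=3$ and all the other simple groups, even for the building itself. Escalier asks which lattices of $p$-adic Lie groups are LG-rigid, and whether the torsion-free lattices of $SL_3$ are \cite[Questions 1.15 and 6.2]{Esc}.

From now on $\bK$ is a commutative non-Archimedean local field, $\bG$ is an absolutely almost simple $\bK$-group of $\bK$-rank $d\geq1$, and $\bdg$ is the $1$-skeleton of its Bruhat-Tits building. The group $SL_n(\bD)$ is of the form $\bG(\bK)$, with $\bK$ the centre of $\bD$ and $d=n-1$. Our first result concerns lattices.

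\begin{Th}\label{Th:Lattices}
Let $\bK$ have characteristic zero and let $\Gamma$ be a torsion-free lattice of $\bG(\bK)$.
\begin{enumerate}
\item If $d\neq2$, then $\Gamma$ is SLG-rigid.
\item If $d=2$ and $\bG$ is simply connected, then $\Gamma$ fails to be LG-rigid if and only if it acts transitively on the vertices of $\bdg$ of some type.
\end{enumerate}
\end{Th}

\begin{Cor}\label{Cor:Mumford}
The group $SL_3(\bQ_2)$ contains a torsion-free lattice that is not LG-rigid.
\end{Cor}

Both statements come from our main theorem.

\begin{Th}\label{Th:Main}
Let $\bK$ have characteristic zero. Let $X$ be a cocompact graph quasi-isometric to $\bdg$, such that $\Is(X)$ has no non-trivial compact normal subgroup.
\begin{enumerate}
\item If $d\neq2$ and $\Is(X)$ is unimodular, then $X$ is SLG-rigid.
\item If $d=2$, then $X$ is LG-rigid if and only if $\Is(X)$ is discrete.
\end{enumerate}
In particular, $\bdg$ is LG-rigid if and only if $d\neq2$.
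\end{Th}

The first item contains Theorem~\ref{Th:Esc} (see Remark~\ref{Rq:Contains}). It holds in all types, and requires neither transitivity nor an equivariant injection of $X$ into $\bdg$. Neither of its two assumptions on $\Is(X)$ can be dropped (Counter-examples~\ref{CEx:Torsion} and~\ref{CEx:Unimodular}). The second item shows that the restriction $n\neq3$ in Theorem~\ref{Th:Esc} is necessary. For the building itself, we prove non-rigidity when $d=2$ in every characteristic.

We also obtain a general principle, which involves no building.

\begin{Th}\label{Th:Commensurable}
Let $X$ and $Z$ be cocompact graphs. Assume that $\Is(X)$ and $\Is(Z)$ have open subgroups of finite index that are isomorphic as topological groups. Then $X$ is LG-rigid if and only if $Z$ is.
\end{Th}

\paragraph{Sketch of the proof}
We define rigidity for a pair made of a graph and a group of its isometries, and show that it depends on the group alone. This develops Escalier's idea of turning a graph locally like $X$ into a graph locally like $\bdg$ by means of \emph{prints}. By the theorem of Kleiner and Leeb, everything is then reduced to pairs $(H,\bdg)$.

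For $d\geq3$ we follow the scheme of \cite{ST16}: by work of Tits, a simply connected graph locally like $\bdg$ is the building of a group over a local field, and one has to control this field. In \cite{ST16} this is done through the description of the building by lattices. We replace it by an argument valid in all types: a highly ramified field makes a large elementary abelian quotient appear in the symmetries of a ball, which a fixed $p$-adic group cannot accommodate.

For $d=2$ we cut the building along a tree of geodesic rays and glue it back with an isometry close to the identity. The result is locally like $\bdg$. If it were covered by $\bdg$, then any one incidence in a finite configuration at infinity could be broken by a small perturbation that keeps all the others. A dimension count rules this out.

At infinity this twist recalls Moulton's plane \cite{Mou}. The flexibility of two-dimensional buildings is also familiar from Ronan's free construction \cite{Ron86} and from the exotic examples and surgeries of Barr\'e and Pichot \cite{Bar,BP}. Our additional task is to preserve \emph{all} balls of a given radius. By Theorem~\ref{Th:ST}, this cannot produce a new building when the isometry group is discrete and cocompact.

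\paragraph{Organization of the paper}
Section~\ref{Sec:Framework} collects the results we quote. Section~\ref{Sec:Transfer} studies rigid pairs and proves Theorem~\ref{Th:Commensurable}. Buildings of dimension at least three are treated in Section~\ref{Sec:High} and those of dimension two in Section~\ref{Sec:Two}. Section~\ref{Sec:Appli} deduces the main theorem and the results on lattices.

\section{Framework}\label{Sec:Framework}

\subsection{Bruhat-Tits buildings}

General references are \cite{AB,Tits79}. Let $\mathfrak f$ be the residue field of $\bK$ and $p$ the characteristic of $\mathfrak f$. Denote by $G$ the group of $\bK$-points of the adjoint group of $\bG$, and by $G^+\leq G$ the image of the $\bK$-points of the simply connected cover. We use the following standard facts.

\begin{itemize}
\item[(B1)] The building $\hbdg$ is the flag complex of $\bdg$. It is thick, locally finite, of dimension $d$ and of irreducible affine type. It has a CAT(0) metric, which we scale so that chambers have diameter $1$. Each panel lies in $|\mathfrak f|^a+1$ chambers for some integer $a\geq1$. Isometries of $\bdg$ permute the types of vertices, and an isometry with bounded displacement is trivial.
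\item[(B2)] The groups $G$ and $G^+$ are closed cocompact subgroups of $\Is(\bdg)$. The group $G^+$ is simple \cite{Tits64}, preserves types, and is transitive on the pairs formed by an apartment and one of its chambers.
\item[(B3)] If $\bK$ has characteristic zero and $d\geq2$, then $G^+$ is open and of finite index in $\Is(\bdg)$. This follows from the description of the automorphisms of the building at infinity \cite[\S5]{Tits74}, because $\mathrm{Aut}(\bK)$ and $G/G^+$ are finite. Thus $\Is(\bdg)$ is a unimodular $p$-adic Lie group with simple Lie algebra.
\end{itemize}

The next statement combines the local characterization of buildings (\cite{Tits81}, or \cite[Theorems 4.3 and 4.9]{Ron89}) with the classification of locally finite affine buildings (\cite{Tits86}, \cite[Chapter 28]{Weiss}).

\begin{Th}[Tits]\label{Th:Tits}
Let $I$ be an irreducible affine Coxeter diagram with at least four nodes. Consider a connected, simply connected simplicial complex with a type function to the nodes of $I$, in which the link of each vertex of type $i$ is a finite thick building of type $I\setminus\{i\}$. Then this complex is a building of type $I$. It is the Bruhat-Tits building of an absolutely simple adjoint group over a non-Archimedean local field.
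\end{Th}

\begin{Th}[Kleiner, Leeb {\cite[Theorem 1.1.3]{KL}}]\label{Th:KL}
If $d\geq2$, every quasi-isometry of $\bdg$ lies within bounded distance of an isometry. For a given $\bdg$, the bound depends only on the quasi-isometry constants.
\end{Th}

\subsection{Large scale simple connectedness}

A graph is \emph{$k$-simply connected} if filling in its cycles of length at most $k$ gives a simply connected complex. It is \emph{large scale simply connected} if this holds for some $k$, a property invariant under quasi-isometry \cite[Theorem 2.2]{ST19}. The graph $\bdg$ is $3$-simply connected.

\begin{Prop}[{\cite[Proposition 1.5]{ST19}}]\label{Prop:SC}
A cocompact $k$-simply connected graph $X$ is LG-rigid if and only if, for some $R$, all $k$-simply connected graphs that are $R$-locally $X$ are isomorphic to $X$.
\end{Prop}

\subsection{Local isometries and coverings}

An $R$-chart at $y$ preserves distances between points of $B(y,R/2)$, and restricts to an $r$-chart at $z$ whenever $\dist(y,z)+r\leq R$. We need two further facts.

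\begin{Lmm}[{\cite[Lemma 4.1]{ST19}}]\label{Lmm:Ext}
Let $X$ be cocompact. For every $r$ there is $R$ such that each isomorphism of pointed balls $B_X(x,R)\to B_X(x',R)$ agrees on $B_X(x,r)$ with an element of $\Is(X)$.
\end{Lmm}

\begin{Lmm}\label{Lmm:Inj}
Let $X$ be cocompact. For every $r$ there is $R$ such that, if $Y$ is $R$-locally $X$, each covering $X\to Y$ maps balls of radius $r$ isomorphically onto balls of radius $r$.
\end{Lmm}

\begin{proof}
A covering maps balls onto balls, so it suffices to obtain injectivity on balls of radius $r+1$. Suppose that for each $m$ there is a covering $\pi_m\colon X\to Y_m$, with $Y_m$ being $m$-locally $X$, that is not injective on some $B(x_m,r+1)$. Let $f_m$ be an $m$-chart at $\pi_m(x_m)$. After composing with isometries and extracting, $x_m=x$ is constant and $f_m\pi_m$ converges pointwise to a non-injective covering $\pi\colon X\to X$.

Two vertices $\pi^i(x)$ and $\pi^j(x)$ with $i<j$ lie in the same orbit. So $\pi^{j-i}$ maps each ball centred at $\pi^i(x)$ onto a ball of the same cardinality. Hence $\pi^{j-i}$ is injective, and so is $\pi$, a contradiction.
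\end{proof}

\section{Carrying rigidity across graphs}\label{Sec:Transfer}

\subsection{Atlases and rigid pairs}

Let $H$ be a closed cocompact subgroup of $\Is(X)$. The next definition imitates geometric structures on manifolds; a variant appears in \cite[\S3.2]{Esc}.

\begin{Def}\label{Def:Atlas}
An \textbf{$H$-atlas of radius $R$} on $Y$ is a family $(f_y)_{y\in Y}$, where $f_y$ is an $R$-chart at $y$, such that for all $y,z$ there is $g_{yz}\in H$ with
\[
f_y=g_{yz}f_z\quad\text{on }B(y,R)\cap B(z,R).
\]
We fix such elements, with $g_{yy}=1$. For $r\leq R$, a covering $\pi\colon X\to Y$ is \textbf{$r$-adapted} if, for each $x\in X$, the map $f_{\pi(x)}\pi$ agrees on $B(x,r)$ with an element of $H$.

The pair $(H,X)$ is \textbf{rigid} if for every $r\geq1$ there is $R\geq r$ such that every graph with an $H$-atlas of radius $R$ admits an $r$-adapted covering by $X$.
\end{Def}

Suppose for the rest of this subsection that $H$ has finite index in $\Is(X)$. Its normal core is open. Hence there is $r_0$ such that this core contains every isometry fixing some ball of radius $r_0$ pointwise. For $a,b,b'\in\Is(X)$ we get
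\begin{equation}\label{eq:Coset}
b=b'\text{ on a ball of radius }r_0\quad\Longrightarrow\quad Hab=Hab'.
\end{equation}
An $H$-atlas can then be found on a finite cover, in the same way as an orientation.

\begin{Lmm}\label{Lmm:Orient}
For every $R\geq1$ there is $R'$ such that every graph $Y$ that is $R'$-locally $X$ has a covering $Y'\to Y$ which is an isomorphism on balls of radius $R$, where $Y'$ carries an $H$-atlas of radius $R$.
\end{Lmm}

\begin{proof}
We may assume $R\geq r_0$. Choose an $R'$-chart $F_y$ at each $y$. If $R'$ is large, Lemma~\ref{Lmm:Ext} provides, whenever $\dist(y,z)\leq2R$, an isometry $a_{yz}$ of $X$ with $F_y=a_{yz}F_z$ on $B(z,3R)$. Take $a_{yy}=1$. If $y,z,w$ are pairwise at distance at most $2R$, then $a_{yz}a_{zw}$ and $a_{yw}$ agree on $F_w(B(w,R))$. By \eqref{eq:Coset},
\begin{equation}\label{eq:Cocycle}
Haa_{yz}a_{zw}=Haa_{yw}\qquad\text{for all }a\in\Is(X).
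\end{equation}
On $Y\times(H\backslash\Is(X))$, join $(y,Ha)$ to $(z,Haa_{yz})$ when $y$ and $z$ are adjacent. Let $Y'$ be a connected component and $\mathrm{pr}\colon Y'\to Y$ the projection, which is a covering. By \eqref{eq:Cocycle}, the map $z\mapsto(z,Haa_{yz})$ is an isomorphism from $B(y,R)$ onto $B((y,Ha),R)$.

Fix coset representatives and take $aF_y\circ\mathrm{pr}$ as the chart at $(y,Ha)$. If the $R$-balls around $(y,Ha)$ and $(z,Hb)$ meet, then \eqref{eq:Cocycle} gives $Haa_{yz}=Hb$. So the transition map $aa_{yz}b^{-1}$ lies in $H$.
\end{proof}

\begin{Prop}\label{Prop:FiniteIndex}
Let $H$ be a closed subgroup of finite index of $\Is(X)$, with $X$ cocompact. Then $(H,X)$ is rigid if and only if $X$ is LG-rigid.
\end{Prop}

\begin{proof}
If the pair is rigid, then for large $R$ the graph $Y'$ of Lemma~\ref{Lmm:Orient} is covered by $X$, and hence so is $Y$.

Conversely let $X$ be LG-rigid, let $r>r_0$, and let $Y$ have an $H$-atlas of large radius. There is a covering $\pi\colon X\to Y$. By Lemmas~\ref{Lmm:Ext} and~\ref{Lmm:Inj}, each $f_{\pi(x)}\pi$ agrees on $B(x,r)$ with some $a_x\in\Is(X)$. If $x$ and $x'$ are adjacent, then $a_x=g_{\pi(x)\pi(x')}a_{x'}$ on $B(x,r-1)$, so $Ha_x=Ha_{x'}$ by \eqref{eq:Coset}. All these cosets are therefore equal to one coset $Ha$, and $\pi a^{-1}$ is $r$-adapted.
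\end{proof}

\subsection{Changing the model graph}

\begin{Prop}\label{Prop:Transfer}
Let a topological group $H$ be embedded as a closed cocompact subgroup in both $\Is(X)$ and $\Is(Z)$. Then $(H,X)$ is rigid if and only if $(H,Z)$ is.
\end{Prop}

From a graph $Y$ modelled on $X$ we build a graph $W$ modelled on $Z$, cover $W$ by $Z$, and deduce a covering of $Y$. As in \cite{Esc}, a vertex of $Z$ is located by a finite subset of $X$, its print. Here the print need not determine the vertex, because the transition maps of the atlas carry the missing information.

\begin{proof}
By symmetry we may assume that $(H,Z)$ is rigid. Fix $r\geq1$.

\emph{Prints and constants.} Choose a finite union of $H$-orbits in $X\times Z$ that projects onto both factors. Let $P(\zeta)\subset X$ be its fibre over $\zeta\in Z$, so that $P(g\zeta)=gP(\zeta)$ for $g\in H$. Vertex stabilizers in both graphs are compact open subgroups of $H$. Hence each $P(\zeta)$ is finite and non-empty, and each $x\in X$ lies in a finite non-zero number of these sets. In particular
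\[
N_s(x):=\{\zeta\in Z : P(\zeta)\subset B(x,s)\}
\]
is finite. Using cocompactness and the fact that the two actions define the same topology on $H$, choose positive integers in the following order:
\begin{itemize}
\item $D$, such that $P(\zeta)\cup P(\zeta')$ has diameter at most $D$ when $\dist(\zeta,\zeta')\leq1$;
\item $m$, such that $\dist(\zeta,\zeta')\leq m$ when $\dist(P(\zeta),P(\zeta'))\leq r$;
\item $t$, such that an element of $H$ fixing $B(\zeta,t)$ pointwise fixes $P(\zeta)$ pointwise;
\item $S\geq t+m$, such that $H$-atlases of radius $S$ modelled on $Z$ admit $(t+m)$-adapted coverings; put $s=SD$;
\item $s'$, such that an element of $H$ fixing $B(x,s')$ pointwise fixes $N_s(x)$ pointwise.
\end{itemize}
Let $Y$ have an $H$-atlas $(f_y)$ of radius $R=2s+s'+r$ modelled on $X$. Write $x_y=f_y(y)$.

\emph{The vertices of $W$.} If $y,z,w$ are pairwise at distance at most $2s$, then $g_{yz}g_{zw}$ and $g_{yw}$ agree on $B(x_w,s')$. Therefore
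\begin{equation}\label{eq:CocycleZ}
g_{yz}g_{zw}=g_{yw}\quad\text{on }N_s(x_w).
\end{equation}
Consider the pairs $(y,\zeta)$ with $y\in Y$ and $\zeta\in N_s(x_y)$. Call $f_y^{-1}(P(\zeta))$ the print of such a pair. Declare $(y,\zeta)$ and $(z,\eta)$ equivalent if they have the same print and $\zeta=g_{yz}\eta$. Equality of prints forces $\dist(y,z)\leq2s$, so this is an equivalence relation by \eqref{eq:CocycleZ}. Let $W$ be the set of classes, let $P(v)\subset Y$ be the print of $v\in W$, and put
\[
W_y=\{v\in W : P(v)\subset B(y,s)\}.
\]
The map $\zeta\mapsto[y,\zeta]$ from $N_s(x_y)$ to $W_y$ is injective because $g_{yy}=1$. It is also onto. Indeed, if $v=[z,\eta]\in W_y$, then $P(g_{yz}\eta)=f_y(P(v))\subset B(x_y,s)$, whence $v=[y,g_{yz}\eta]$. Its inverse $\varphi_y$ satisfies
\begin{equation}\label{eq:Phi}
P(\varphi_y(v))=f_y(P(v)),\qquad \varphi_y=g_{yz}\varphi_z\ \text{ on }W_y\cap W_z.
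\end{equation}

\emph{The edges and the atlas of $W$.} Join $v$ and $v'$ if they lie in a common $W_y$ and $\varphi_y(v),\varphi_y(v')$ are adjacent. By \eqref{eq:Phi} the choice of such a $y$ is irrelevant, so each $\varphi_y$ is an isomorphism of induced subgraphs. If $v,v'$ are equal or adjacent, then $P(v)\cup P(v')$ has diameter at most $D$.

For each $v$ pick $y(v)\in P(v)$. As $s=SD$, we have
\[
B_W(v,S)\subset W_{y(v)}\quad\text{and}\quad B_Z(\varphi_{y(v)}(v),S)\subset N_s(x_{y(v)}).
\]
Thus $\varphi_{y(v)}$ restricts to an $S$-chart at $v$. By \eqref{eq:Phi} these charts form an $H$-atlas on each connected component of $W$. Let $\pi$ be a $(t+m)$-adapted covering of one component by $Z$.

\emph{Back to $Y$.} For $\zeta\in Z$ put $y_\zeta=y(\pi(\zeta))$, and let $a_\zeta\in H$ agree with $\varphi_{y_\zeta}\pi$ on $B(\zeta,t+m)$. By \eqref{eq:Phi} we have $a_\zeta P(\zeta)=f_{y_\zeta}(P(\pi\zeta))\subset B(x_{y_\zeta},D)$. So
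\[
\Pi_\zeta:=f_{y_\zeta}^{-1}a_\zeta
\]
is defined on $B(x,r)$ for every $x\in P(\zeta)$, and maps it isomorphically onto a ball of $Y$.

Suppose that $\dist(P(\zeta),P(\zeta'))\leq r$, and write $y=y_\zeta$ and $y'=y_{\zeta'}$. Then $B(\zeta',t)\subset B(\zeta,t+m)$, and on the smaller ball
\[
a_\zeta=\varphi_y\pi=g_{yy'}\varphi_{y'}\pi=g_{yy'}a_{\zeta'}.
\]
By the choice of $t$, we get $a_\zeta x'=g_{yy'}a_{\zeta'}x'$ for every $x'\in P(\zeta')$. The vertex $u=\Pi_{\zeta'}(x')$ lies in $P(\pi\zeta')\subset B(y,s)\cap B(y',s)$. Hence $f_y(u)=g_{yy'}f_{y'}(u)=a_\zeta x'$, that is, $\Pi_\zeta(x')=\Pi_{\zeta'}(x')$.

We may therefore define $\Pi\colon X\to Y$ by $\Pi=\Pi_\zeta$ on $P(\zeta)$, and this equality persists on $B(x,r)$ for every $x\in P(\zeta)$. So $\Pi$ is a covering. On $B(x,r)$ we have $f_{\Pi(x)}\Pi=g_{\Pi(x)y_\zeta}a_\zeta$, so it is $r$-adapted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Commensurable}]
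Apply Propositions~\ref{Prop:FiniteIndex} and~\ref{Prop:Transfer} to the common subgroup of finite index.
\end{proof}

\section{Reading the field in a ball}\label{Sec:High}

This section proves the following theorem, known for $SL_n(\bD)$ by \cite{ST16}.

\begin{Th}\label{Th:High}
If $\bK$ has characteristic zero and $d\geq3$, then $\bdg$ is LG-rigid.
\end{Th}

\subsection{Ramification and root groups}

For a local field $\bK'$ of residue characteristic $p$, let $e(\bK')$ be the normalized valuation of $p$. It is infinite when $\bK'$ has characteristic $p$.

\begin{Lmm}\label{Lmm:Ramif}
Let $\bdg'$ be the building of an absolutely simple adjoint $\bK'$-group of rank at least $2$, and let $j\leq e(\bK')$ be a positive integer. There are a vertex $x$ and a group of isometries fixing $x$ whose restriction to $B(x,r_j)$ cannot be generated by fewer than $j$ elements. The radius $r_j$ depends only on $j$ and on the Coxeter type of $\bdg'$.
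\end{Lmm}

\begin{proof}
Let $\mathbf S$ be a maximal split torus and $A$ its apartment. As the rank is at least $2$, there is a simple relative root $\alpha$ such that $2\alpha$ is not a root. The group $U$ of $\bK'$-points of the corresponding root group is a $\bK'$-vector space, on which $\mathbf S$ acts through $\alpha$.

The walls of $A$ parallel to $\ker\alpha$ bound a strictly increasing family $(A_i)_{i\in\bZ}$ of half-apartments, and these are exactly the fixed sets in $A$ of the non-trivial elements of $U$ \cite[\S\S1.4--1.7 and 2.1]{Tits79}. The pointwise stabilizers $U_i$ of the $A_i$ in $U$ thus form a strictly decreasing family.

We claim that $pU_0\subset U_j$. This is clear in characteristic $p$. Otherwise, since the group is adjoint, the simple roots form a basis of the character group of $\mathbf S$, so there is a cocharacter $\lambda$ with $\alpha\circ\lambda=\id$. The image under $\lambda$ of a unit fixes $A$. The image of a uniformizer is a translation taking each $A_i$ to $A_{i+k}$, for an integer $k\neq0$. Hence
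\[
pU_0=\lambda(p)U_0\lambda(p)^{-1}=U_{k\,e(\bK')}.
\]
Since $pU_0\subset U_0$ we have $k\geq1$, and the claim follows.

So $U_0/U_j$ is an $\mathbb F_p$-vector space of dimension at least $j$. Take vertices $x\in\partial A_0$ and $x'\in\partial A_j$ as close as possible. The affine Weyl group has finitely many orbits of half-apartments, so their distance is at most some $r_j$ depending only on $j$ and the Coxeter type. The group $U_0$ fixes $x$, and its elements fixing $x'$ lie in $U_j$. Its restriction to $B(x,r_j)$ therefore surjects onto $U_0/U_j$.
\end{proof}

\subsection{Rigidity of the building}

We show that only finitely many simply connected graphs are $R$-locally $\bdg$ when $R$ is large, and then discard all of them but one.

\begin{proof}[Proof of Theorem~\ref{Th:High}]
Let $Y$ be $3$-simply connected and $R$-locally $\bdg$, where $R$ is large in terms of $\bdg$.

Apply Lemma~\ref{Lmm:Orient}, with radius $2$, to the group of type-preserving isometries. The covering it provides extends to the flag complexes, so it is an isomorphism. Thus $Y$ has an atlas with type-preserving transition maps, and the types of $\bdg$ pull back to $Y$. By Theorem~\ref{Th:Tits}, the graph $Y$ is the $1$-skeleton of the building of an absolutely simple adjoint group $\bG'$ of rank $d$ over a local field $\bK'$, of the same Coxeter type as $\bdg$. Its panels have the same thicknesses as those of $\bdg$. By (B1), the residue field of $\bK'$ has characteristic $p$ and cardinality bounded in terms of $\bdg$.

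By (B3), the vertex stabilizers in $\Is(\bdg)$ are compact $p$-adic Lie groups. Such a group has finite rank: the number of elements needed to generate its closed subgroups topologically is bounded \cite[Chapter 8]{DDMS}. Let $N$ be a bound valid for all these stabilizers. By Lemma~\ref{Lmm:Ext}, if $R$ is large, then for each vertex $y$ of $Y$ a chart embeds the restriction of $\Is(Y)_y$ to $B(y,r_{N+1})$ into a finite continuous quotient of one of these stabilizers. Every subgroup of this restriction is thus generated by $N$ elements. Lemma~\ref{Lmm:Ramif} gives $e(\bK')\leq N$.

So $\bK'$ is an extension of $\bQ_p$ of bounded degree, and there are finitely many of those. Over each of them, the tables in \cite[\S4]{Tits79} list finitely many absolutely simple adjoint groups of rank $d$, apart from the groups $PGL_{d+1}(\bD)$ with $\bD$ a central division algebra. In the latter case the thickness is one more than the cardinality of the residue field of $\bD$. This bounds the degree of $\bD$ and again leaves finitely many possibilities.

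Hence $Y$ belongs to a finite list of graphs that does not grow with $R$. A graph that is $R$-locally $\bdg$ for every $R$ is isomorphic to $\bdg$, by a diagonal extraction from its charts at one vertex. After increasing $R$ we therefore have $Y\simeq\bdg$, and Proposition~\ref{Prop:SC} concludes.
\end{proof}

\section{Twisting a two-dimensional building}\label{Sec:Two}

In this section $d=2$ and $\bK$ has any characteristic.

\begin{Th}\label{Th:Two}
Let $H$ be a closed cocompact subgroup of $\Is(\bdg)$ such that $H\cap G$ is not discrete. Then $(H,\bdg)$ is not rigid. In particular $\bdg$ is not LG-rigid.
\end{Th}

The last assertion is the case $H=\Is(\bdg)$, by Proposition~\ref{Prop:FiniteIndex}. We fix $H$ as in the theorem.

\subsection{The polygon at infinity}

The building at infinity of $\bdg$ is a thick generalized triangle, quadrangle or hexagon. Its vertex set is $\cV=\cV_1\sqcup\cV_2$, where $\cV_i=(\bG/\mathbf P_i)(\bK)$ and $\mathbf P_1,\mathbf P_2$ are the standard maximal parabolic subgroups. The cone topology on $\cV_i$ agrees with the topology coming from $\bK$, since both make it a compact homogeneous space of $G$.

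We view chambers at infinity as pairs of adjacent vertices. They form a Zariski closed subset $\cF\subset\cV_1\times\cV_2$. The group $G$ acts transitively on $\cF$ and faithfully on $\cV$.

\begin{Lmm}\label{Lmm:Flag}
There is $(v_0,w_0)\in\cF$ such that every neighbourhood of $1$ in $H$ contains an element $h$ with $(hv_0,w_0)\notin\cF$.
\end{Lmm}

\begin{proof}
Two distinct vertices of the polygon have at most one common neighbour. So if $g\in G$ satisfies $(gv,w)\in\cF$ for all $(v,w)\in\cF$, then it fixes $\cV_1$ pointwise, hence also $\cV_2$, and $g=1$. Each of these conditions on $g$ is Zariski closed, so finitely many of them already force $g=1$. Take a sequence of non-trivial elements of $H\cap G$ tending to $1$. One of the finitely many conditions fails along a subsequence.
\end{proof}

The next lemma is an analogue of the classical grids with many point-line incidences.

\begin{Lmm}\label{Lmm:Dense}
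The polygon has finite subgraphs in which the ratio of the number of edges to the number of vertices is arbitrarily large.
\end{Lmm}

\begin{proof}
Fix $(v,w)\in\cF$. Let $U$ be the group of $\bK$-points of the unipotent radical of a minimal parabolic subgroup opposite to the stabilizer of $(v,w)$. Then $u\mapsto(uv,uw)$ is injective on $U$. The stabilizers $U_v$ and $U_w$ each contain a root group, so they are infinite.

Choose subsets $F_v\subset U_v$ and $F_w\subset U_w$ of cardinality $N$. As an abstract group $U$ is nilpotent, hence amenable, so it has a finite non-empty subset $E$ with $|E(F_v\cup F_w)|\leq2|E|$. Each coset $uU_v$ meeting $E$ contains at least $N$ points of $EF_v$. Thus $|Ev|\leq2|E|/N$, and likewise for $w$. The $|E|$ edges $(uv,uw)$, $u\in E$, involve at most $4|E|/N$ vertices.
\end{proof}

\subsection{Cutting and regluing}\label{Sec:Twist}

Let $o$ be an interior point of a chamber $c$ of $\hbdg$, and $A$ an apartment containing $c$. Write $\hat B(M)$ for the closed ball of radius $M$ around $o$ in the CAT(0) metric. Let $\sigma\colon\hbdg\to A$ be the retraction centred at $c$. On each apartment containing $c$, it agrees with an element of $G^+$ fixing $c$. We use the following consequences.
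\begin{itemize}
\item The map $\sigma$ sends a geodesic issuing from $o$ isometrically onto the geodesic of $A$ with the same germ. Its fibres are finite.
\item If an isometry $h$ fixes $c$ pointwise, then $\sigma h=\sigma$.
\item For $C\in\cF$, let $Q(C)$ be the closed sector with apex $o$ and boundary $C$ at infinity. Then $\sigma$ maps $Q(C)$ isometrically onto one of the finitely many Weyl sectors of $A$ with apex $o$, respecting the types of the two boundary rays.
\end{itemize}

Fix such a sector $Q_0\subset A$ and put
\[
\Omega=\{C\in\cF : \sigma(Q(C))=Q_0\}.
\]
Choose a line $L\subset A$ through $o$ that meets the interior of $Q_0$ and contains no vertex. It is the union of two closed half-lines $L_0\subset Q_0$ and $L_1$ issuing from $o$. The two boundary rays of $Q_0$ lie on different sides of $L$. Let $\beta\colon A\setminus L\to\{0,1\}$ be equal to $0$ on the side of the ray pointing to $\cV_1$, and to $1$ on the other side.

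Let $M\geq2$ and let $h\in H$ fix $\hat B(M)$ pointwise. Define two permutations of the vertices of $\bdg$, both preserving the fibres of $\sigma$:
\[
j_0(x)=x,\qquad j_1(x)=h^{\beta(\sigma x)}x.
\]
For an edge $e$ of $A$, let $E_e$ be the set of edges of $\bdg$ that $\sigma$ maps onto $e$.

\begin{Def}\label{Def:Twist}
The \textbf{twisted graph} $Y_h$ has the same vertices as $\bdg$. Its set of edges above an edge $e$ of $A$ is $j_i(E_e)$, where $i\in\{0,1\}$ is such that $e\cap L_i=\emptyset$.
\end{Def}

Such an $i$ exists, because $e$ meets $L$ in at most one point and does not contain $o$. If both values are allowed, then $\beta$ is constant on $e$ and $j_1(E_e)=E_e$. So the definition is consistent. In concrete terms, an edge $\{x,y\}$ that crosses the tree $\sigma^{-1}(L_0)$, with $\beta(\sigma y)=1$, is replaced by $\{x,hy\}$, and the other edges are kept. We let $Y$ be the connected component of $Y_h$ containing $c$.

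Call a closed disc $\cD\subset A$ \emph{$i$-good} if $\cD\cap L_i=\emptyset$ or $\cD\subset\hat B(M)$. In the second case $j_0=j_1=\id$ above $\cD$. In both cases,
\begin{equation}\label{eq:Good}
\text{$j_i$ is an isomorphism between the subgraphs induced by $\bdg$ and $Y_h$ on $\sigma^{-1}(\cD)$.}
\end{equation}

\begin{Lmm}\label{Lmm:TwistAtlas}
If $1\leq R\leq M/2$, then $Y$ has an $H$-atlas of radius $R$ whose charts at the vertices of $c$ are the identity.
\end{Lmm}

\begin{proof}
Let $\cD_y$ be the disc of radius $R$ around $\sigma(y)$. If it contains $o$, it lies in $\hat B(M)$. If not, by convexity it misses $L_0$ or $L_1$. So it is $i$-good for some $i$. Edges of $A$ have length at most $1$, so in either graph a path of length at most $R$ starting above $\sigma(y)$ stays above $\cD_y$. By \eqref{eq:Good}, the map $j_i^{-1}$ restricts to an $R$-chart $f_y$ at $y$. It is the identity if $y$ is a vertex of $c$.

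It remains to compare charts $f_y=j_0^{-1}$ and $f_z=j_1^{-1}$. If $\cD_y$ or $\cD_z$ lies in $\hat B(M)$, they agree on their common domain. Otherwise the convex set $\cD_y\cap\cD_z$ misses $L$. Then $\beta$ is constant on it, and the transition map is $1$ or $h$.
\end{proof}

\subsection{Breaking a single incidence}

\begin{Prop}\label{Prop:Break}
Assume that $(H,\bdg)$ is rigid. Let $C_0=(v_0,w_0)\in\cF$ and let $E$ be a finite subset of $\cF\setminus\{C_0\}$. There is a sequence of injective type-preserving maps $\Phi_\ell\colon\cV\to\cV$, converging pointwise to the identity, such that
\[
(\Phi_\ell v,\Phi_\ell w)\in\cF\ \text{ for all }(v,w)\in E,\qquad(\Phi_\ell v_0,\Phi_\ell w_0)\notin\cF.
\]
\end{Prop}

We perform the twist so far towards $C_0$ that it affects no chamber of $E$. The map $\Phi_\ell$ is then obtained by lifting rays through a covering of the twisted graph.

\begin{proof}
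We may conjugate the maps $\Phi_\ell$ by an element of $G$. So we can assume that $C_0$ is the chamber given by Lemma~\ref{Lmm:Flag}.

\emph{Step 1: placing the cut.} Let $\xi_C$ be the midpoint of $C\in\cF$, and let $\gamma$ be a ray in an apartment pointing to $\xi_{C_0}$. For $C\in E$, the angle at $\gamma(t)$ between $\xi_{C_0}$ and $\xi_C$ tends to their Tits angle, which is positive \cite[Proposition II.9.8]{BH}. The ray $\gamma$ is parallel to no wall. So we can choose $o=\gamma(t)$ in the interior of a chamber $c$, with all these angles positive.

Use the notation of Section~\ref{Sec:Twist} with $Q_0=\sigma(Q(C_0))$. The sectors $Q(C)$, $C\in\Omega$, coincide near $o$, and so do their bisectors. Hence $C_0\in\Omega$ and $E\cap\Omega=\emptyset$. Put
\[
\Sigma_0=\sigma^{-1}\big(\overline{A\setminus Q_0}\big),\qquad\Sigma_1=\sigma^{-1}(Q_0).
\]
These are locally finite unions of convex polygons and are star-shaped around $o$, hence contractible. The first contains $Q(C)$ for every $C\notin\Omega$, and the ray $[o,v)$ for every $v\in\cV$. The second contains $Q(C)$ for every $C\in\Omega$.

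\emph{Step 2: choosing the twist and the covering.} Fix an integer $\ell\geq1$ and a vertex $x_0$ of $c$. Choose $r\geq 1$ such that every simplex meeting $\hat B(\ell)$ has its vertices in $B_\bdg(x_0,r)$. Let $R$ be the radius that rigidity associates with $r$. The closed cone $\sigma(\Sigma_i)$ meets $L_i$ only at $o$. So we can take $M\geq\max(2R,\ell+1)$ such that, for $i=0,1$,
\begin{equation}\label{eq:Cone}
\text{every disc of radius $2$ centred in $\sigma(\Sigma_i)$ is $i$-good.}
\end{equation}
Choose $h\in H$ fixing $\hat B(M)$ pointwise, with $(hv_0,w_0)\notin\cF$.

By Lemma~\ref{Lmm:TwistAtlas} there is an $r$-adapted covering $\pi\colon\bdg\to Y$. After precomposing it with an element of $H$, we may assume that it is the identity on $B(x_0,r)$. Let $\hat Y$ be the flag complex of $Y$, with the types and the piecewise Euclidean metric pulled back from $A$ by $\sigma$. Since $\pi$ is an isomorphism on balls of radius $1$, it extends to a covering $\hbdg\to\hat Y$. It preserves types on $c$, hence everywhere by propagation along galleries. So it is a local isometry.

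\emph{Step 3: lifting.} By \eqref{eq:Good} and \eqref{eq:Cone}, each point of $\Sigma_i$ lies in the open star of a vertex whose closed star is mapped by $j_i$ isomorphically onto a closed star, with types preserved. Extending $j_i$ affinely on simplices, we get an injective local isometry from a connected open neighbourhood of $\Sigma_i$ onto an open subset of $\hat Y$. Let
\[
J_i\colon\Sigma_i\to\hbdg,\qquad \pi J_i=j_i,\quad J_i(o)=o,
\]
be the lift of its restriction to $\Sigma_i$. It is injective, and it is the identity on $\Sigma_i\cap\hat B(\ell)$. It takes geodesics contained in $\Sigma_i$ to local geodesics, which are geodesics because $\hbdg$ is CAT(0). In particular it embeds isometrically each sector $Q(C)\subset\Sigma_i$, and $\sigma J_i=\sigma$.

For $v\in\cV$ define $\Phi v$ by $J_0([o,v))=[o,\Phi v)$. The rays $[o,v)$ and $[o,\Phi v)$ share their initial segment of length $\ell$. So $\Phi v$ is a vertex of the same type as $v$. The map $\Phi$ is injective because $J_0$ is. Setting $\Phi_\ell=\Phi$, we get a sequence converging pointwise to the identity, since $o$ does not depend on $\ell$.

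If $(v,w)\in\cF\setminus\Omega$, then $J_0(Q(v,w))$ is a flat sector isometric to $Q_0$ and bounded by the rays to $\Phi v$ and $\Phi w$. The Tits distance between these vertices is thus the length of a chamber, and $(\Phi v,\Phi w)\in\cF$. This applies to every element of $E$.

\emph{Step 4: the chambers of $\Omega$.} Let $(v,w)\in\Omega$. We claim that $j_1=j_0$ on $[o,v)$ and $j_1=j_0h$ on $[o,w)$. Indeed, consider a simplex meeting one of these rays. The ray lies in both $\Sigma_0$ and $\Sigma_1$. By \eqref{eq:Cone}, either the simplex lies in $\hat B(M)$, where $h$ is trivial, or its image under $\sigma$ misses $L$. In the second case $\beta$ is constant on this image, equal to $0$ for $[o,v)$ and to $1$ for $[o,w)$. This proves the claim.

By uniqueness of lifts, $J_1=J_0$ on $[o,v)$ and $J_1=J_0h$ on $[o,w)$. So the flat sector $J_1(Q(v,w))$ is bounded by the rays to $\Phi v$ and $\Phi(hw)$. As $\sigma J_1=\sigma$, we obtain a map
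\[
\Psi\colon\Omega\to\Omega,\qquad\Psi(v,w)=(\Phi v,\Phi(hw)),\qquad J_1(Q(C))=Q(\Psi C).
\]
This map is onto. To see it, let $T=\sigma^{-1}(L_0)$. Then $C\mapsto Q(C)\cap T$ is a bijection from $\Omega$ to the set of rays from $o$ contained in $T$. The map $J_1$ injects each fibre of $\sigma$ above $L_0$ into itself. These fibres are finite, so $J_1$ is a bijection of $T$. It also takes each segment $[o,z]\subset T$ onto $[o,J_1z]$. Hence it permutes the rays from $o$ in $T$, as required.

Suppose finally that $(\Phi v_0,\Phi w_0)\in\cF$. The boundary rays of its sector have the same germs as those of $Q(C_0)$, so this chamber lies in $\Omega$. It is therefore $\Psi(v,w)$ for some $(v,w)\in\Omega$. Injectivity of $\Phi$ gives $v=v_0$ and $hw=w_0$. Then $(hv_0,w_0)=(hv,hw)$ belongs to $\cF$, contrary to the choice of $h$.
\end{proof}

\subsection{Counting dimensions}

For $SL_3$, the conclusion of Proposition~\ref{Prop:Break} already contradicts the theorem of Desargues. The following argument covers all polygons at once.

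\begin{proof}[Proof of Theorem~\ref{Th:Two}]
Assume that $(H,\bdg)$ is rigid. Consider a finite subgraph of the polygon with $n$ vertices and with edges $e_1,\dots,e_N$. The type-preserving maps from its vertex set to $\cV$ are the $\bK$-points of a product of $n$ varieties $\bG/\mathbf P_i$, of dimension at most $n\dim\bG$. Bars will denote Zariski closures in this product.

Let $F_k$ be the closed subvariety on which the images of the endpoints of $e_k$ are incident. Let $Z_0$ be the set of injective type-preserving maps to $\cV$, and put $Z_k=Z_{k-1}\cap F_k$. Each $Z_k$ contains the inclusion map, so it is non-empty.

Let $\iota\in Z_k$. Apply Proposition~\ref{Prop:Break} with $C_0=\iota(e_k)$ and $E=\{\iota(e_1),\dots,\iota(e_{k-1})\}$. The maps $\Phi_\ell\circ\iota$ lie in $Z_{k-1}\setminus F_k$ and converge to $\iota$. Zariski closed sets are closed for the topology of $\bK$, so
\[
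\overline{Z_k}\subset\overline{Z_{k-1}\setminus F_k}\cap F_k.
\]
No irreducible component of $\overline{Z_{k-1}\setminus F_k}$ is contained in $F_k$. Hence $\dim\overline{Z_k}<\dim\overline{Z_{k-1}}$ for every $k$, and $N\leq n\dim\bG$. This contradicts Lemma~\ref{Lmm:Dense}.
\end{proof}

\section{Application to quasi-buildings and lattices}\label{Sec:Appli}

In this section $\bK$ has characteristic zero.

\subsection{Graphs quasi-isometric to the building}

The next two lemmas are known. They play the same role in \cite[\S5]{Esc} for Cayley graphs (see also \cite{Cor}), and we include the short proofs.

\begin{Lmm}\label{Lmm:Rho}
Let $d\geq2$, let $X$ be a cocompact graph and $q\colon X\to\bdg$ a quasi-isometry. For each $g\in\Is(X)$ there is a unique $\rho(g)\in\Is(\bdg)$ such that $\rho(g)q$ is at bounded distance from $qg$. The map $\rho$ is a continuous proper homomorphism with cocompact image.
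\end{Lmm}

\begin{proof}
Theorem~\ref{Th:KL} gives isometries $\rho(g)$ and a constant $C$ with
\[
\dist\big(\rho(g)q(x),q(gx)\big)\leq C\qquad\text{for all $g$ and $x$}.
\]
Uniqueness follows from (B1) and implies that $\rho$ is a homomorphism. The inequality shows that the image is cocompact, and that a subset of $\Is(X)$ is relatively compact if and only if its image is. If $g_k\to1$, each limit point of $(\rho(g_k))$ moves the points of $q(X)$ by at most $C$, so it is trivial. Thus $\rho$ is continuous, and hence proper.
\end{proof}

\begin{Lmm}\label{Lmm:Dichotomy}
Let $d\geq2$. A closed cocompact unimodular subgroup $H$ of $\Is(\bdg)$ is either discrete or contains $G^+$.
\end{Lmm}

\begin{proof}
By (B3), the group $H^+=H\cap G^+$ is open and of finite index in $H$. It is therefore unimodular and cocompact in $G^+$, so it has finite covolume. A $p$-adic Lie group without proper cocompact normal subgroups normalizes the Lie algebra of each closed subgroup of finite covolume \cite[Corollary 4.5]{BQ}. The Lie algebra of $H^+$ is thus an ideal in a simple Lie algebra. If it is zero, $H$ is discrete. Otherwise $H^+$ is open and cocompact in $G^+$, hence of finite index, and $H^+=G^+$ by simplicity.
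\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
Since $X$ is cocompact, LG-rigidity and SLG-rigidity are equivalent for $X$. The graph $X$ is large scale simply connected, and it is quasi-isometric to a tree if $d=1$. By Theorem~\ref{Th:ST}, it is LG-rigid when $d=1$ or $\Is(X)$ is discrete.

Assume now that $d\geq2$ and that $\Is(X)$ is not discrete. The kernel of the homomorphism $\rho$ of Lemma~\ref{Lmm:Rho} is compact and normal, hence trivial. So $\rho$ identifies the topological group $\Is(X)$ with a closed cocompact subgroup $H$ of $\Is(\bdg)$. By Propositions~\ref{Prop:FiniteIndex} and~\ref{Prop:Transfer}, the graph $X$ is LG-rigid if and only if $(H,\bdg)$ is rigid.

If $d=2$, then $H\cap G$ is open in $H$ by (B3), so it is not discrete. Theorem~\ref{Th:Two} shows that the pair is not rigid. If $d\geq3$ and $H$ is unimodular, then $H$ has finite index in $\Is(\bdg)$ by Lemma~\ref{Lmm:Dichotomy}. The pair is then rigid by Theorem~\ref{Th:High} and Proposition~\ref{Prop:FiniteIndex}.

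The assertion about $\bdg$ itself is contained in Theorems~\ref{Th:ST}, \ref{Th:High} and~\ref{Th:Two}.
\end{proof}

\begin{Rq}\label{Rq:Contains}
Let $X$ satisfy the hypotheses of Theorem~\ref{Th:Esc} with $n\geq4$. By the uniqueness in Lemma~\ref{Lmm:Rho}, the homomorphism given there is $\rho$. So $\Is(X)$ is isomorphic to an open subgroup of $\Is(\bdg)$ and is unimodular. A compact normal subgroup has bounded displacement on $X$, hence on $\bdg$, and is trivial. Thus Theorem~\ref{Th:Main} applies to $X$. The case $n=2$ is Theorem~\ref{Th:ST} in both papers.
\end{Rq}

\subsection{Torsion-free lattices}

\begin{proof}[Proof of Theorem~\ref{Th:Lattices}]
The group $\Gamma$ acts freely on the vertices of $\bdg$. Having finite covolume, it has finitely many orbits. Let $X$ be a Cayley graph of $\Gamma$. Then an orbit map $q\colon X\to\bdg$ is a quasi-isometry.

The group $\Is(X)$ contains the cocompact lattice $\Gamma$, so it is unimodular. It has no non-trivial compact normal subgroup \cite[Proposition 6.2]{ST19}: the orbits of such a subgroup are the cosets of a finite subgroup of $\Gamma$, hence are points. So Theorem~\ref{Th:Main} applies. It proves the first item. For $d=2$ it shows that $\Gamma$ fails to be LG-rigid exactly when one of its Cayley graphs has a non-discrete isometry group.

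Let $d=2$ and let $\bG$ be simply connected, so that $\Gamma$ preserves types. Suppose that $\Is(X)$ is not discrete. The map $\rho$ of Lemma~\ref{Lmm:Rho} extends the given action of $\Gamma$, and its image contains $G^+$ by Lemma~\ref{Lmm:Dichotomy}. Write $\Is(X)=\Gamma U$, where $U$ is a vertex stabilizer. The compact group $\rho(U)$ fixes a point $z$ of $\hbdg$, so $G^+z\subset\Gamma z$. Let $x$ be a vertex of the smallest simplex containing $z$. Both groups preserve types, so $G^+x\subset\Gamma x$. By (B2), $\Gamma$ is transitive on the vertices of the type of $x$.

Conversely, suppose that $\Gamma$ is transitive on the vertices of some type. Join two of these vertices when they are at distance $2$ in $\bdg$. The resulting graph is connected, because any two chambers are joined by a gallery. As $\Gamma$ acts simply transitively on its vertices, it is a Cayley graph of $\Gamma$. The uncountable simple group $G^+$ acts on it non-trivially, hence faithfully. So its isometry group is not discrete.
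\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Mumford}]
Mumford \cite{Mum} constructed a torsion-free lattice of $PGL_3(\bQ_2)$ acting transitively on the vertices of the building. The group $PGL_3(\bQ_2)$ permutes the three types cyclically. Its type-preserving subgroup is identified with $SL_3(\bQ_2)$, since cubing is a bijection of $\bZ_2^\times$. The type-preserving elements of Mumford's group thus form a torsion-free lattice of $SL_3(\bQ_2)$ that is transitive on each type. Apply Theorem~\ref{Th:Lattices}.
\end{proof}

\subsection{Necessity of the hypotheses}

Our first example is a direct application of \cite{ST19}. It shows that neither torsion in Theorem~\ref{Th:Lattices} nor compact normal subgroups in Theorem~\ref{Th:Main} can be allowed.

\begin{CEx}\label{CEx:Torsion}
For $n\geq2$ let $\Gamma_n=\{g\in SL_n(\bZ[\sqrt{-1},1/5]) : g^*g=1\}$. Since $5$ splits in $\bQ(\sqrt{-1})$ and $SU(n)$ is compact, this is a cocompact arithmetic lattice of $SL_n(\bQ_5)$. The group $\Gamma_4$ contains $\Gamma_2\times\Gamma_2$, and $\Gamma_2$ is virtually a non-abelian free group. So a torsion-free subgroup $\Gamma$ of finite index in $\Gamma_4$ is finitely presented and contains $F_2\times F_2$. For any such group, $\Gamma\times\bZ/2\bZ$ has a Cayley graph that is not LG-rigid \cite[Theorem G and Appendix]{ST19}. This is a Cayley graph of the lattice $\Gamma\times\{\pm1\}$ of $SL_4(\bQ_5)$, and its isometry group is unimodular.
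\end{CEx}

The second shows that unimodularity is needed in dimension three.

\begin{CEx}\label{CEx:Unimodular}
Let $\bdg$ be the building of $PGL_4(\bQ_p)$, whose vertices are the homothety classes of $\bZ_p$-lattices $\mathcal L\subset\bQ_p^4$. Write $\bQ_p^4=V\oplus V'$ with $V$ and $V'$ two planes, and let $T$ be the tree of $PGL(V)$. The map $\lambda[\mathcal L]=[\mathcal L\cap V]$ is a $1$-Lipschitz surjection from $\bdg$ to $T$, equivariant under the stabilizer of $V$. With determinants taken in fixed bases,
\[
b[\mathcal L]=\mathrm{val}\det(\mathcal L\cap V)-\mathrm{val}\det\big(\mathcal L/(\mathcal L\cap V)\big)
\]
is a multiple of a Busemann function centred at the vertex at infinity $V$. It changes by at most $2$ along an edge. So an isometry preserving $b$ modulo $5$ changes $b$ by a constant, and therefore fixes $V$.

Choose a cocompact lattice $\Lambda$ of $PGL(V)$ whose non-trivial elements move every vertex of $T$ by at least $3$. Distinct neighbours of a vertex lie in distinct $\Lambda$-orbits, so an isometry of $T$ preserving each orbit belongs to $\Lambda$. For $\theta\in\Is(T)$, colour each vertex $x$ of $\bdg$ by its type, by $b(x)\bmod5$ and by the orbit $\Lambda\theta\lambda(x)$. There are finitely many colours. Let $X_\theta$ be obtained from $\bdg$ by attaching to each vertex a path whose length encodes its colour. It is $3$-simply connected and quasi-isometric to $\bdg$.

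An isomorphism $X_\theta\to X_{\id}$ amounts to an isometry $g$ of $\bdg$ matching the colours. Such a $g$ preserves types, so it lies in $PGL_4(\bQ_p)$. It fixes $V$, and the third colour gives $\theta\in\Lambda\,g|_V$. So $X_\theta\not\simeq X_{\id}$ when $\theta\notin PGL(V)$.

The group $\Is(X_{\id})$ has finite index in the group of all $g\in PGL_4(\bQ_p)$ that fix $V$ and induce an element of $\Lambda$ on $T$. So it is a cocompact subgroup of $\Is(\bdg)$. A compact normal subgroup of it has bounded displacement, and is trivial by (B1).

Given $R$, take $u\in SL(V)$ acting non-trivially on $T$ and fixing the $2R$-neighbourhood of an edge. Let $\theta$ be equal to $u$ on one side of this edge and to the identity on the other. A non-trivial element of $PGL(V)$ fixes at most two ends, so $\theta\notin PGL(V)$. On each ball of radius $R$ in $T$, the map $\theta$ agrees with $\id$ or $u$. Since $u\oplus\id_{V'}$ preserves types and $b$, the graph $X_\theta$ is $R$-locally $X_{\id}$. By Proposition~\ref{Prop:SC}, the graph $X_{\id}$ is not LG-rigid.
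\end{CEx}

\section{Conclusion and open problems}

In characteristic zero, LG-rigidity of an irreducible Bruhat-Tits building is decided by its dimension alone. In positive characteristic, Theorem~\ref{Th:Two} settles dimension two and \cite{ST16} settles the groups $SL_n(\bD)$. We have not treated the remaining groups, for which approximation by $p$-adic fields suggests the following.

\begin{Q}
If $\bK$ has positive characteristic and $d\geq3$, does $\bdg$ always fail to be LG-rigid?
\end{Q}

Counter-example~\ref{CEx:Unimodular} exploits a factor of rank one in a Levi subgroup. It would be interesting to know whether factors of small rank are the only obstruction.

\begin{Q}
For $\bK$ of characteristic zero and $d\geq3$, which non-unimodular closed cocompact subgroups $H$ of $\Is(\bdg)$ give a rigid pair $(H,\bdg)$?
\end{Q}

Finally, Escalier also asks whether torsion-free lattices in products of real and $p$-adic groups are LG-rigid \cite[\S6]{Esc}. Corollary~\ref{Cor:Mumford} shows that some restriction is needed.

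\begin{Q}
Is a torsion-free lattice in a product of simple real and $p$-adic groups LG-rigid when no $p$-adic factor has rank two?
\end{Q}

\section*{Notations Index}
\addcontentsline{toc}{section}{Notations}
\begin{description}
\item[$d$] The $\bK$-rank of $\bG$, equal to the dimension of the building.
\item[$f_y$, $g_{yz}$] Charts and transition maps of an atlas (Definition~\ref{Def:Atlas}).
\item[$\cF$, $\cV$] Chambers and vertices at infinity when $d=2$.
\item[$G$, $G^+$] The $\bK$-points of the adjoint group, and the image of those of the simply connected group.
\item[$j_0$, $j_1$] The two local identifications of $\bdg$ with $Y_h$ (Section~\ref{Sec:Twist}).
\item[$\Omega$] The chambers at infinity affected by the twist.
\item[$P(\zeta)$] The print of $\zeta$ (proof of Proposition~\ref{Prop:Transfer}).
\item[$Q(C)$] The sector with apex $o$ pointing to $C$.
\item[$\rho$] The homomorphism from $\Is(X)$ to $\Is(\bdg)$ (Lemma~\ref{Lmm:Rho}).
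\item[$\sigma$] The retraction onto the apartment $A$ centred at the chamber $c$.
\item[$\hbdg$, $\bdg$] The Bruhat-Tits building of $\bG$ and its $1$-skeleton.
\item[$Y_h$] The twisted graph (Definition~\ref{Def:Twist}).
\end{description}

\end{document}
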